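# Existence of calibrated local correlation models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a local correlation model, the correlation between assets is a function of their index, chosen to reproduce the index smile. The calibration condition is a McKean–Vlasov equation with conditional expectations in the diffusion matrix. We give a necessary and sufficient condition for it to have a solution from every starting point. When that condition fails, we solve the capped and floored equation under an explicit hypothesis, and a price-based variant with no extra hypothesis. As a by-product, we prove that calibrated local stochastic volatility models exist for Heston and rough Bergomi variance, with any correlation and any volatility of volatility.

## 1. The problem and the results

Fix a horizon $T$ and take interest rates to be zero. The local correlation model of Guyon and Henry-Labordère [8, Ch. 12], [7] is

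$$dS^i_t=\sigma_i(t,S^i_t)S^i_t\,dW^i_t,\qquad d\langle W^i,W^j\rangle_t=R^{\lambda(t,I_t)}_{ij}(t,S_t)\,dt, \tag{1}$$

where $R^l=(1-l)R^0+lR^1$. Here $R^0,R^1$ are continuous functions with values in the correlation matrices, possibly singular. The unknown $\lambda$ takes values in $[0,1]$, and $S_0\in(0,\infty)^d$ is deterministic.

The index $I$ is either a basket $S^1+\dots+S^d$ (positive weights can be absorbed into the $S^i$) or a cross exchange rate $S^1/S^2$. For a cross, probabilities and expectations refer to the measure with numéraire $S^2$.

Each $S^i$ fits its own smile whatever $\lambda$ is. With $\pi_i=\partial\log I/\partial\log S^i$, the index volatility $\Sigma_k(t,S)$ under $R^k$ is given by

$$\Sigma_k^2=\sum_{i,j}\pi_i\pi_j\sigma_i\sigma_jR^k_{ij},\qquad k=0,1.$$

Let $C(t,K)=E(I_t-K)^+$. Let $C^*$ be the market call prices on the index, generated by a local volatility $\sigma_*(t,K)$. We assume that the $\sigma_i$ and $\sigma_*$ are continuous and lie between positive constants, that $\inf\Sigma_0>0$, and that $\Sigma_1>\Sigma_0$.

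The calibration equation is

$$\lambda(t,K)=\Lambda(t,K):=\frac{\sigma_*^2(t,K)-E[\Sigma_0^2\mid I_t=K]}{E[\Sigma_1^2-\Sigma_0^2\mid I_t=K]}. \tag{2}$$

Since $\Lambda$ may leave $[0,1]$, in practice it is capped and floored:

$$\lambda=\min(1,\Lambda^+). \tag{3}$$

These identities are understood $dt\otimes\mathrm{Law}(I_t)$-almost everywhere. The open problem is whether (1)–(2), or (1) with (3), has a solution.

**Theorem 1.**

**(a)** The system (1)–(2) has a weak solution from every starting time $t_0<T$ and every starting point if and only if
$$\Sigma_0(t,S)\le\sigma_*(t,I)\le\Sigma_1(t,S)\quad\text{for all }(t,S). \tag{4}$$
In that case there is a solution with $C=C^*$.

**(b)** If $\sup(\Sigma_1-\Sigma_0-2\sigma_*)<0$, then (1) with (3) has a weak solution.

**(c)** With no further hypothesis, there are a function $\lambda$ and a weak solution of (1) such that $\lambda=1$ where $C<C^*$, $\lambda=0$ where $C>C^*$, and (2) holds where $C=C^*$.

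**(d)** Let $\tau$ be the first time at which the inequalities in (4) fail along the path. The models in (b) and (c) satisfy
$$|C(t,K)-C^*(t,K)|\le NK\,P(\tau\le t),$$
where $N$ depends only on $T$ and the bounds on $\Sigma_0,\Sigma_1,\sigma_*$.

For a cross, take $R^1_{12}=-1$ and $R^0_{12}<1$ close to $1$. Then (4) follows from the triangle inequalities $|\sigma_1-\sigma_2|+\delta\le\sigma_*\le\sigma_1+\sigma_2$, with $\delta>0$.

For a basket, (4) is restrictive, because $\Sigma_1-\Sigma_0\to0$ when one asset dominates. Parts (b)–(d) address this case. For example, if $R^1_{ij}=1$ and $R^0_{ij}\ge1/4$, then (b) applies whenever $\max_i\sup\sigma_i<4\inf\sigma_*$.

The method also solves the one-asset existence problem.

**Theorem 2.** Let $W$ be a finite-dimensional standard Brownian motion. Let $v\ge0$ be a continuous process adapted to its completed filtration, with $v>0$ $dt\otimes dP$-a.e. and $E\int_0^Tv_t\,dt<\infty$. Let $\sigma_*$ be Borel and lie between positive constants. Then
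$$dS_t=S_t\,\sigma_*(t,S_t)\sqrt{\frac{v_t}{E[v_t\mid S_t]}}\;dW^1_t,\qquad S_0=s_0>0,$$
has a weak solution on $[0,T]$ in which $(W,v)$ has the given law. The process $S$ has the marginals of the local volatility model $\sigma_*$.

This covers Heston variance with or without the Feller condition, as well as lognormal, Bergomi and rough Bergomi variance.

I do not prove uniqueness or strong existence. I do not know whether the hypothesis in Theorem 1(b) can be removed.

### Previous results

Equation (2) is solved numerically in [7, 8]. I know of no earlier existence theorem for (2) or (3), even for short times, outside cases where the conditional expectations are explicit. Langnau [13] avoids conditional expectations by letting $\lambda$ depend on the whole vector $S$, which gives a different model.

The rigorous existence results concern the one-asset equation:

- Abergel and Tachet [1] treat a regularised version for short times.
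- Jourdain and Zhou [10] treat a variance with finitely many values, under a condition on its range.
- Lacker, Shkolnikov and Zhang [12] construct stationary solutions with independent Brownian motions.
- Djete [5] allows correlation and any horizon. He needs a regular initial density and replaces $v$ by $c+p_Xv$, where $c>0$, $v$ lies between positive constants, and $p_X$ is the density of $\log S$.
- Mustapha [14] proves strong well-posedness of a regularised equation with finitely many variance values.

In November 2026, Bayer, Belomestny, Hager and Schoenmakers [2] still describe the general one-asset case as open.

### Method

Following Djete [5], we treat the numerator and denominator of a conditional expectation as separate densities and apply a fixed point theorem. Our argument also resembles his in freezing coefficients on small sets and patching the estimates together.

Here the small sets are tubes in path space. The unknown $\lambda$ is never frozen, so it needs no regularity, and a div–curl identity in the spirit of Murat and Tartar [15] replaces the gradient estimates. We also use Kato's convexity inequality and Brezis's approach to pseudomonotone variational inequalities [3].

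## 2. A general theorem

Let $Q=(0,T)\times\mathbb R$ and $\Omega=C([0,T];\mathbb R^d)$, with canonical process $Z$. A *functional* is a continuous function $f$ on $[0,T]\times\Omega$ such that $f_t(\omega)$ depends only on $\omega|_{[0,t]}$. The letter $N$ denotes constants that may change from line to line.

Let a drift $\beta(t,\omega,l)$ and a positive semidefinite matrix $a(t,\omega,l)$ be bounded and continuous on $[0,T]\times\Omega\times[0,1]$, and functionals for each $l$. Put
$$\mathcal A^l_tg=\beta\cdot\nabla g(Z_t)+\tfrac12\operatorname{tr}\big(a\,D^2g(Z_t)\big).$$
Fix $z_0\in\mathbb R^d$ and $h\in C^2(\mathbb R^d)$, and set $X=h(Z)$. Assume that for some functionals $b,c$ and some $\kappa\in(0,1)$,
$$\tfrac12\nabla h^\top a\nabla h=-\mathcal A^lh=b+lc,\qquad \kappa\le b<b+c\le1/\kappa. \tag{5}$$

A *control* is a Borel map $\lambda:[0,T]\times\mathbb R\to[0,1]$. Let $\mathcal M(\lambda)$ be the set of laws under which $Z_0=z_0$ and $g(Z_t)-\int_0^t\mathcal A_s^{\lambda(s,X_s)}g\,ds$ is a martingale for every $g\in C_c^\infty$. Under such a law, with $\alpha_t=b_t+\lambda(t,X_t)c_t$,
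$$X+\int_0^\cdot\alpha_t\,dt\ \text{ is a continuous martingale with quadratic variation }\ 2\int_0^\cdot\alpha_t\,dt. \tag{6}$$

For an integrable process $f$, define a measure $p[f]$ on $\mathbb R^2$ by
$$\int\varphi\;p[f]=E\int_0^Tf_t\,\varphi(t,X_t)\,dt,\qquad p:=p[1].$$
These measures have densities by Lemma 4(a) below, and we identify them with their densities. Thus $E[f_t\mid X_t=x]=p[f]/p$. Since $c>0$, we have $p[c]>0$ a.e. on $\{p>0\}$.

The target is a Borel function $\alpha^*(t,x)\in[\kappa,1/\kappa]$. Let $X^*$ start from $h(z_0)$ and satisfy (6) with $\alpha_t=\alpha^*(t,X_t^*)$. It exists because uniformly elliptic SDEs with bounded Borel coefficients have weak solutions [11, Thm 2.6.1]. Write $p^*$ for its density. Define
$$w(t,x)=E\min(e^{X_t-x},1)-E\min(e^{X^*_t-x},1),$$
$$\Lambda=\frac{\alpha^*p-p[b]}{p[c]},\qquad H=p[\alpha]-\alpha^*p=(\lambda-\Lambda)\,p[c].$$

**Theorem 3.**

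**(i)** There are a control $\lambda$ and $P\in\mathcal M(\lambda)$ with $\lambda=1$ on $\{w>0\}$, $\lambda=0$ on $\{w<0\}$, and $H=0$ a.e. on $\{w=0\}$.

**(ii)** Suppose that $\alpha^*$ is continuous and that, for some $\delta\in(0,\sqrt\kappa\,]$,
$$\sqrt{b_t+c_t}-\sqrt{b_t}\le2\sqrt{\alpha^*(t,X_t)}-2\delta\quad\text{on }[0,T]\times\Omega. \tag{7}$$
Then there are $\lambda$ and $P\in\mathcal M(\lambda)$ with $\lambda=\min(1,\Lambda^+)$ a.e. on $\{p>0\}$.

**(iii)** For a pair as in (i) or (ii), let $\tau\le\infty$ be a stopping time with $b_t\le\alpha^*(t,X_t)\le b_t+c_t$ for $t<\tau$. Then $|w(t,x)|\le N(\kappa,T)\,P(\tau\le t)$.

**Proof of Theorem 1.** Take $Z^i=\log S^i$, $X=\log I$ and $a_{ij}=\sigma_i\sigma_jR^l_{ij}$. For a basket take $\beta_i=-a_{ii}/2$. For a cross take $\beta_i=-a_{ii}/2+a_{i2}$, and return to the original measure by Girsanov's theorem. Then (5) holds with
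$$b=\Sigma_0^2/2,\qquad c=(\Sigma_1^2-\Sigma_0^2)/2.$$
The Brownian motions in (1) are $W^i=\int dS^i/(\sigma_iS^i)$.

Put $\alpha^*(t,x)=\sigma_*^2(t,e^x)/2$. Both $e^X$ and $e^{X^*}$ are martingales, so $w=(C^*-C)/K$ at $K=e^x$. Parts (b), (c) and (d) are now (ii), (i) and (iii).

If (4) holds, take $\tau=\infty$. The pair in (i) then has $w\equiv0$, so it solves (2). This works from any starting time and point. Conversely, (2) implies $E\Sigma_0^2\le E\sigma_*^2(t,I_t)\le E\Sigma_1^2$ for a.e. $t>t_0$. Letting $t\downarrow t_0$ gives (4) at the starting point. ∎

## 3. Two lemmas

A *weight* is an adapted right-continuous process $\xi$ with values in $[0,1]$ and $\|\xi\|:=E[\xi_0+\operatorname{Var}_{[0,T]}\xi]<\infty$, where $\operatorname{Var}$ is the total variation. Part (a) of the next lemma is a form of Krylov's estimate [11, Ch. 2].

**Lemma 4.** Let $X$ satisfy (6) with $\alpha\ge0$ and $E\int_0^T\alpha\,dt<\infty$. Let $\xi$ be a weight, and put $u=p[\xi]$ and $y=p[\xi\alpha]$.

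**(a)** If $\kappa\le\alpha\le1/\kappa$, then $\|u\|_2\le N\|\xi\|$, where $N$ depends only on $\kappa$ and an upper bound for $T$.

**(b)** Take a sequence of such triples with $\|\xi^n\|$ bounded. If $u_n\rightharpoonup u$ and $y_n\rightharpoonup y$ in $L^2$, then $\int\psi u_ny_n\to\int\psi uy$ for all $\psi\in C_c(\mathbb R^2)$.

*Proof.* Itô's formula for $\xi_t\varphi(t,X_t)$ gives, in distributions on $\mathbb R^2$,
$$\partial_tu-\partial_x^2y=\mu+\partial_xy, \tag{8}$$
where
$$\mu(\varphi)=E\Big[\xi_0\varphi(0,X_0)+\int_{(0,T]}\varphi(t,X_t)\,d\xi_t-\xi_T\varphi(T,X_T)\Big].$$
In particular $\|\mu\|_{TV}\le2\|\xi\|$.

More generally, suppose that real $u,y,g\in L^2(\mathbb R^2)$ satisfy $\partial_tu-\partial_x^2y=\mu+\partial_xg$ with $\mu$ a finite measure. In Fourier variables $(s,\zeta)$, put
$$F:=is\hat u+\zeta^2\hat y=\hat\mu+i\zeta\hat g.$$
Then $\operatorname{Re}(F\bar{\hat u})=\zeta^2\operatorname{Re}(\hat u\bar{\hat y})$ and $\operatorname{Im}(F\bar{\hat y})=s\operatorname{Re}(\hat u\bar{\hat y})$. Hence
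$$(|s|+\zeta^2)\,|\operatorname{Re}(\hat u\bar{\hat y})|\le|F|\,(|\hat u|+|\hat y|).$$
Let $B_\varrho=\{|s|+\zeta^2\le\varrho^2\}$, which has area $N\varrho^3$. Outside $B_\varrho$ we have $|\zeta|/(|s|+\zeta^2)\le1/\varrho$, and the integral of $(|s|+\zeta^2)^{-2}$ there is $N/\varrho$. By Plancherel and Cauchy–Schwarz,
$$\Big|\int uy\Big|\le\int_{B_\varrho}|\hat u||\hat y|+N\big(\varrho^{-1/2}\|\mu\|_{TV}+\varrho^{-1}\|g\|_2\big)\big(\|u\|_2+\|y\|_2\big). \tag{9}$$

(a) Mollify (8). This preserves $\kappa u\le y\le u/\kappa$ and $\|u\|_1\le T\|\xi\|$. Applying (9) with $g=y$ gives
$$\kappa\|u\|_2^2\le N\big(\varrho^3\|\xi\|^2+\varrho^{-1/2}\|\xi\|\,\|u\|_2+\varrho^{-1}\|u\|_2^2\big).$$
Choose $\varrho$ large and remove the mollification.

(b) The limit pair also satisfies (8) with some finite measure $\mu$. Put $d_n=u_n-u$ and $e_n=y_n-y$. For $\varphi\in C_c^\infty$,
$$\partial_t(\varphi d_n)-\partial_x^2(\varphi e_n)=\big[\varphi(\mu_n-\mu)+\varphi_td_n+(\varphi_{xx}-\varphi_x)e_n\big]+\partial_x\big[(\varphi-2\varphi_x)e_n\big].$$
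The first bracket is bounded in total variation and the second in $L^2$. The Fourier transforms of $\varphi d_n$ and $\varphi e_n$ tend to zero pointwise and boundedly. Apply (9), let $n\to\infty$, and then let $\varrho\to\infty$. This gives $\int\varphi^2d_ne_n\to0$, which is the claim for $\psi=\varphi^2$. Since $u_ny_n$ is bounded in $L^1$, the general case follows by linearity and uniform approximation. ∎

**Lemma 5 (tubes).** Let $F$ be a vector-valued functional and let $\eta:\Omega\to(0,\infty)$ be any function. There are paths $\gamma_k$ and functionals $\xi^k\ge0$, $k\ge1$, with $\sum_k\xi^k\equiv1$ and $\operatorname{Var}_{[0,T]}\xi^k\le2$, such that
$$\xi^k_t(\omega)>0\ \Longrightarrow\ |F_t(\omega)-F_t(\gamma_k)|\le\eta(\gamma_k).$$

*Proof.* By continuity and compactness of $[0,T]$, each $\gamma$ has a radius $r>0$ such that $\|\omega-\gamma\|_\infty\le2r$ implies $|F_t(\omega)-F_t(\gamma)|\le\eta(\gamma)$ for all $t$. For a given $t$ it suffices that $\sup_{s\le t}|\omega_s-\gamma_s|\le2r$, because we may continue $\omega$ parallel to $\gamma$ after time $t$.

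By separability, countably many of the open balls $B(\gamma_k,r_k)$ cover $\Omega$. Let $\chi$ be continuous and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\Theta^0=0$ and
$$\Theta^j_t(\omega)=\max_{k\le j}\chi\Big(r_k^{-1}\sup_{s\le t}|\omega_s-\gamma_k(s)|\Big).$$
Each $\Theta^j$ is nonincreasing in $t$, and $\Theta^j\uparrow1$. Take $\xi^k=\Theta^k-\Theta^{k-1}$. ∎

## 4. Compactness

In this section $P_n\in\mathcal M(\lambda_n)$, $P_n\to P$ weakly, and $\lambda_n\to\lambda$ weak-$*$ in $L^\infty(Q)$. We do not yet know that $P\in\mathcal M(\lambda)$. Put $l_n=\lambda_n-\lambda$.

The densities $p_n$ are tight, and they are bounded in $L^2$ by Lemma 4(a). So $p_n[f]\rightharpoonup p[f]$ in both $L^2$ and $L^1$ for every bounded functional $f$.

The idea behind the next result is that a diffusion spends more time where it is slow. Oscillations of the density must therefore be negatively correlated with those of $\lambda_n$.

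**Proposition 6.**

**(a)** If $\liminf\int l_np_n\ge0$, then $p_n[f]\to p[f]$ strongly in $L^1$ for every bounded functional $f$.

**(b)** Under the hypotheses of Theorem 3(ii), if $\limsup\int l_nH_n\le0$, then $\int l_n^2\,p[c]\to0$.

**(c)** If $\int l_n^2\,p[c]\to0$, then $\int|l_n|p_n\to0$ and $P\in\mathcal M(\lambda)$.

*Proof.* For (a) and (b), first pass to a subsequence along which the quantity claimed to vanish converges to its upper limit. We may then extract further subsequences freely.

**Freezing.** In (a) assume $|f|\le1$. In (b) put $f_t=\alpha^*(t,X_t)$. Fix $\varepsilon\in(0,\frac12)$. By Lemma 5 we can choose tubes such that, wherever $\xi^k>0$,
$$|b-b_k|+|c-c_k|+|f-f_k|\le\varepsilon\min\big(\kappa,\min_tc_k(t)\big).$$
Here $b_k(t)=b_t(\gamma_k)$, and similarly for $c_k$ and $f_k$. Put
$$u_n^k=p_n[\xi^k],\qquad u^k=p[\xi^k],\qquad y_n^k=p_n[\xi^kb]+\lambda_np_n[\xi^kc].$$
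As $n\to\infty$, the tail $\sum_{k>j}\int u_n^k$ tends to $E\int_0^T(1-\Theta^j)\,dt$, which vanishes as $j\to\infty$. Therefore limits in $n$ commute with sums over $k$ of terms bounded by $N\int(u_n^k+u^k)$.

Fix $k$ and drop the superscript. Put
$$d_n=u_n-u,\qquad A_n=b_k+\lambda_nc_k,\qquad z_n=c_k\,u\,l_n.$$
Then
$$e_n:=y_n-(b_k+\lambda c_k)u=A_nd_n+z_n+r_n,\qquad|r_n|\le\varepsilon\kappa|d_n|+\varepsilon c_ku. \tag{10}$$
Take a diagonal subsequence along which every $y_n^k$ converges weakly in $L^2$. Lemma 4(b) gives
$$\int\psi\,e_nd_n\to0\qquad\text{for all }\psi\in C_c(\mathbb R^2). \tag{11}$$

**Proof of (a).** We may assume that $|d_n|\rightharpoonup D_k$ and $l_nd_n\rightharpoonup J_k$ in $L^2$. Then $l_nu_n\rightharpoonup J_k$ as well, and $|J_k|\le D_k\le2u$. By (10),
$$e_nd_n\ge\tfrac\kappa2d_n^2+c_ku\,(l_nd_n-\varepsilon|d_n|).$$
Test against $\psi\ge0$, and use (11) and weak lower semicontinuity. This gives $\frac\kappa2D_k^2+c_ku(J_k-\varepsilon D_k)\le0$ a.e. Since $c_k\le1/\kappa$, it follows, with $0/0=0$, that
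$$\frac{\kappa^2}2\,\frac{D_k^2}{u^k}+J_k\le2\varepsilon u^k.$$

Now $\sum_k\int u^k=T$, and by hypothesis $\sum_k\int J_k=\lim\int l_np_n\ge0$. Hence $\sum_k\int D_k^2/u^k\le4\varepsilon T/\kappa^2$. By Cauchy–Schwarz, $\sum_k\int D_k\le2T\sqrt\varepsilon/\kappa$. Therefore
$$\lim\|p_n[f]-p[f]\|_1\le\sum_k\int D_k+2\varepsilon T\le2T\sqrt\varepsilon/\kappa+2\varepsilon T.$$
Let $\varepsilon\to0$.

**Proof of (b).** Put $M=(\sqrt{b_k}+\sqrt{f_k}-\delta)^2$, a continuous function of $t$. By (7), the numbers $\sqrt M,\sqrt{A_n},\sqrt{f_k}$ satisfy all three triangle inequalities with slack at least $\delta$. Heron's formula gives
$$4MA_n-(M+A_n-f_k)^2\ge3\delta^4.$$
By (10),
$$Me_nd_n+z_n(e_n-f_kd_n)=\big[MA_nd_n^2+(M+A_n-f_k)d_nz_n+z_n^2\big]+r_n(Md_n+z_n).$$
The bracket is at least $2\theta(d_n^2+z_n^2)$ for some $\theta=\theta(\kappa,\delta)>0$. For $\varepsilon$ small in terms of $\kappa$ and $\delta$, Young's inequality yields
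$$Me_nd_n+c_ku\,l_n(e_n-f_kd_n)\ge c_k^2u^2\,(\theta l_n^2-N\varepsilon^2), \tag{12}$$
with $N=N(\kappa,\delta)$.

We may assume that $l_n^2\to\nu$ weak-$*$ and that $l_n(y_n-f_ku_n)\rightharpoonup J_k'$ in $L^2$. Then $|J_k'|\le Nu$. Also $l_n(e_n-f_kd_n)\rightharpoonup J_k'$, because the two sequences differ by $l_n$ times a fixed $L^2$ function. Pass to the limit in (12) using (11), and divide by $c_ku$ where $u>0$:
$$J_k'\ge c_ku^k(\theta\nu-N\varepsilon^2)\ge\tfrac\theta2\,\nu\,p[\xi^kc]-N\varepsilon^2u^k.$$

Finally, $H_n=\sum_k(y_n^k-\alpha^*u_n^k)$ and $|\alpha^*-f_k|u_n^k\le\varepsilon u_n^k$. Summing over $k$ gives
$$0\ge\liminf\int l_nH_n\ge\tfrac\theta2\int\nu\,p[c]-N\varepsilon T.$$
Let $\varepsilon\to0$.

**Proof of (c).** The hypothesis gives $l_n\to0$ locally in measure on $\{p>0\}$. The $p_n$ are tight and bounded in $L^2$, and $\int_{\{p=0\}}p_n\to0$. Hence $\int|l_n|p_n\to0$.

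Given $\varepsilon>0$, choose a continuous control $\tilde\lambda$ with $\int|\tilde\lambda-\lambda|p<\varepsilon$. Then
$$\limsup_n E_n\int_0^T|\lambda_n-\tilde\lambda|(t,X_t)\,dt\le\varepsilon.$$
Write the martingale property under $P_n$ against a bounded continuous function of the past. Replace $\lambda_n$ by $\tilde\lambda$, let $n\to\infty$, and then replace $\tilde\lambda$ by $\lambda$. The coefficients are bounded and uniformly continuous on compact sets, and $(P_n)$ is tight. So both replacement errors vanish as $\varepsilon\to0$. ∎

## 5. Proof of Theorem 3

**Preliminaries.** Let $\mathcal K$ be the set of laws with $Z_0=z_0$ and $E|Z_t-Z_s|^4\le N_0|t-s|^2$ for all $s,t$. It is convex and weakly compact. For $N_0$ large it contains every $\mathcal M(\lambda)$.

For a continuous control, $\mathcal M(\lambda)$ is convex. It is nonempty because SDEs with bounded continuous path-dependent coefficients have weak solutions [9, Thm IV.2.2]. Passing to the limit in the martingale property shows that its graph is closed under locally uniform convergence of continuous controls.

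We use the Kakutani–Fan–Glicksberg theorem [6]: a self-correspondence of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point if it has closed graph and nonempty convex values.

Let $L=\partial_x^2+\partial_x$ and $k(z)=\min(e^{-z},1)$, so that $Lk=-\delta_0$. For $P\in\mathcal M(\lambda)$ we have $w(0,\cdot)=0$, $|w|\le1$, $|\partial_xw|\le1$, and
$$Lw=p^*-p,\qquad\partial_tw=\alpha^*p^*-p[\alpha]. \tag{13}$$
The second identity is Itô's formula for $g(X)=\int\varphi(x)k(x-X)\,dx$, which satisfies $g''-g'=-\varphi$. By Lemma 4(a), both right-hand sides are bounded in $L^2(Q)$ uniformly in $\lambda$ and $P$.

### Proof of (i)

*Step 1: penalisation.* Let $\Phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The definition of $w$ makes sense for every $P\in\mathcal K$, and $w^P(t,x)$ is jointly continuous in $(P,t,x)$. So the correspondence $P\mapsto\mathcal M(\Phi(nw^P))$ has a fixed point $P_n$. Write $w_n=w^{P_n}$ and $\lambda_n=\Phi(nw_n)$.

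Along a subsequence we are in the setting of Section 4. Moreover, $w_n\to w=w^P$ pointwise, and $\partial_tw_n$ and $Lw_n$ converge weakly in $L^2$. In particular $Lw=p^*-p$.

Off the set $\mathcal Z=\{w=0\}$, we have $\lambda_n\to\mathbf 1_{\{w>0\}}$ pointwise, and we choose $\lambda$ to equal this limit there. Weak derivatives vanish a.e. on level sets, so $\partial_tw=\partial_xw=\partial_x^2w=0$ a.e. on $\mathcal Z$.

*Step 2: the densities converge strongly.* The convex functions $G_n(s)=\int_0^s\Phi(nr)\,dr$ converge uniformly to $s^+$. By the chain rule,
$$\partial_tG_n(w_n)=\lambda_n\partial_tw_n,\qquad LG_n(w_n)\ge\lambda_nLw_n. \tag{14}$$
Pass to a subsequence along which $\lambda_nLw_n\rightharpoonup B$ in $L^2$. Then $L(w^+)\ge B$ in distributions on $Q$, and hence in distributions on $\mathbb R$ for a.e. $t$.

For a.e. $(t,x)\in\mathcal Z$, the point $x$ is a Lebesgue point of $B(t,\cdot)$ and $w(t,x+s)=o(s^2)$. Testing $L(w^+)\ge B$ against mollifiers concentrating at $x$ gives $B(t,x)\le0$. Therefore, on $\mathcal Z$,
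$$l_np_n=l_np^*-\lambda_nLw_n+\lambda Lw_n\ \rightharpoonup\ -B\ge0.$$
Off $\mathcal Z$ we have $l_n\to0$ pointwise. Since the $p_n$ are tight and bounded in $L^2$, we get $\liminf\int l_np_n\ge0$. By Proposition 6(a), $p_n[b]\to p[b]$ and $p_n[c]\to p[c]$ in $L^1$.

*Step 3: the controls converge strongly.* By (14), $\lambda_n\partial_tw_n\rightharpoonup\partial_t(w^+)=\lambda\partial_tw$. With tightness this gives $\int l_n\partial_tw_n\to0$. By (13) and Step 2,
$$\partial_tw_n=\big(\alpha^*p^*-p[b]-\lambda p[c]\big)-l_n\,p[c]+o(1)\quad\text{in }L^1.$$
Multiply by $l_n$ and integrate to obtain $\int l_n^2\,p[c]\to0$. Proposition 6(c) shows that $P\in\mathcal M(\lambda)$.

On $\mathcal Z$, (13) now gives $p=p^*$ and $p[\alpha]=\alpha^*p^*$ a.e. So $H=0$ there. ∎

### Proof of (ii)

Let $\mathcal C_n$ be the set of $n$-Lipschitz controls. It is convex, and compact for locally uniform convergence. The function
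$$\mathcal J(\lambda';\lambda,P)=E\int_0^T\lambda'(t,X_t)\big(b_t+\lambda(t,X_t)c_t-\alpha^*(t,X_t)\big)\,dt$$
is continuous on $\mathcal C_n\times\mathcal C_n\times\mathcal K$ and linear in $\lambda'$. So the correspondence
$$(\lambda,P)\mapsto\operatorname{argmin}_{\mathcal C_n}\mathcal J(\cdot\,;\lambda,P)\times\mathcal M(\lambda)$$
has a fixed point $(\lambda_n,P_n)$. It satisfies $\int(\lambda_n-\lambda')H_n\le0$ for all $\lambda'\in\mathcal C_n$.

Pass to a subsequence as in Section 4. We have $|H_n|\le p_n/\kappa$, and Lipschitz controls are dense among all controls in $L^1(p)$. Hence
$$\limsup\int(\lambda_n-\lambda')H_n\le0\quad\text{for every control }\lambda'. \tag{15}$$

Take $\lambda'=\lambda$. Proposition 6(b) and (c) give $P\in\mathcal M(\lambda)$ and $\int|l_n|p_n\to0$. Thus $H_n\rightharpoonup H$ in $L^1$, and (15) becomes $\int(\lambda-\lambda')H\le0$.

The choice $\lambda'=\mathbf 1_{\{H<0\}}$ shows that $\lambda=1$ a.e. where $H<0$ and $\lambda=0$ a.e. where $H>0$. Since $H=(\lambda-\Lambda)p[c]$, this says that $\lambda=\min(1,\Lambda^+)$. ∎

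### Proof of (iii)

Let $F=\kappa^{-1}p[\mathbf 1_{\{\tau\le\cdot\}}]$. Lemma 4(a) on the horizon $t$ gives
$$\|F\|_{L^2((0,t)\times\mathbb R)}\le N\,P(\tau\le t).$$
Where $\lambda=1$ we have $-H=\alpha^*p-p[b+c]\le F$. In case (i), $\lambda=1$ on $\{w>0\}$. In case (ii), $\lambda=1$ on $\{H<0\}$. In both cases, $-H\le F$ a.e. on $\{w>0\}$.

By (13), $\partial_tw-\alpha^*Lw=-H$. Hence $U=G_n(w)$ satisfies $U(0,\cdot)=0$ and
$$\partial_tU-\alpha^*LU\le-\Phi(nw)H\le F.$$

Let $Y$ be a weak solution of
$$dY_s=\alpha^*(t-s,Y_s)\,ds+\sqrt{2\alpha^*(t-s,Y_s)}\,dW_s,\qquad Y_0=x.$$
For such a nondegenerate process, Itô's formula holds for continuous functions whose derivatives $\partial_t,\partial_x,\partial_x^2$ are square integrable on bounded subsets of $Q$ [11, Thm 2.10.1]. Since $U$ and $\partial_xU$ are bounded, it gives
$$U(t,x)\le E\int_0^tF(t-s,Y_s)\,ds\le N\|F\|_{L^2((0,t)\times\mathbb R)}.$$
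The last step is Lemma 4(a) for $-Y$. Letting $n\to\infty$ bounds $w^+$. The argument for $w^-$ is symmetric. ∎

## 6. Proof of Theorem 2

Put $\alpha^*(t,x)=\sigma_*^2(t,e^x)/2$ and $q^*=\alpha^*p^*$. In this section $\kappa$ refers only to the bounds on $\alpha^*$.

**Step 1: approximation.** Choose functionals $v^n$ of $W$, each lying between positive constants, such that $\sup_t|v_t^n-v_t|\to0$ in probability and $E\int|v^n-v|\,dt\to0$. To build them, truncate $v$ and interpolate linearly on a fine grid with a delay of one step. Then approximate each node value by a continuous function of the past of $W$.

Apply Theorem 3(i) and (iii) to $Z=(X,W)$ with
$$dX=-\alpha\,dt+\sqrt{2\alpha}\,dW^1,\qquad b=\delta_nv^n,\qquad c=v^n/\delta_n.$$
For $\delta_n$ small we may take $\tau=\infty$, so $w=0$ and $H=0$.

Let $P_n$ be the law of $(X,W,v^n)$, and call the last coordinate $V$. Under $P_n$, each $X_t$ has the law of $X_t^*$. Moreover, $\alpha_t^n=V_t/m_n(t,X_t)$ for a Borel function $m_n>0$, and
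$$p_n=p^*,\qquad p_n[\alpha^n]=q^*,\qquad p_n[V]=m_nq^*.$$

**Step 2: tightness.** Let $\mathbb M_n=dt\otimes P_n$. For $j,j'>0$, Markov's inequality and $q^*\le p^*/\kappa$ give
$$\mathbb M_n(m_n<j^{-2})\le\mathbb M_n(V\le1/j)+\frac T{\kappa j},$$
$$\int_{\{\alpha^n>j^2j'\}}\alpha^n\,d\mathbb M_n\le\frac1\kappa\,\mathbb M_n(m_n<j^{-2})+j^2\int_{\{V>j'\}}V\,d\mathbb M_n.$$
Choosing first $j$ and then $j'$ large shows that the $\alpha^n$ are uniformly integrable. So the processes $\int_0^\cdot\alpha^n\,dt$ are tight in $C[0,T]$. The martingale part of $X$ is a time-changed Brownian motion, so $(P_n)$ is tight.

Let $P_n\to P$ along a subsequence. Domination by $p^*$ and uniform integrability of $V$ give $p_n[f]\rightharpoonup p[f]$ and $p_n[fV]\rightharpoonup p[fV]$ in $L^1$ for bounded functionals $f$.

Define $m$ by $mq^*=p[V]$. Then $m_n\rightharpoonup m$ in $L^1(q^*)$. By the Dunford–Pettis theorem [4, Thm 4.30], $(m_n)$ is uniformly integrable for $q^*$.

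**Step 3: an estimate on tubes.** Apply Lemma 5 to $V$ with constant tolerance $\varepsilon$, and put $v_k(t)=V_t(\gamma_k)^+$. For fixed $k$, let
$$u_n=p_n[\xi^k]\le p^*,\qquad y_n=p_n[\xi^k\alpha^n]\le q^*,\qquad s_n=p_n[\xi^kV]=m_ny_n.$$
Then $|s_n-v_ku_n|\le\varepsilon u_n$. Along a diagonal subsequence, $u_n\rightharpoonup u$ and $y_n\rightharpoonup y$ in $L^2$ and $L^1$, while $s_n\rightharpoonup s$ and $m_n|y_n-y|\rightharpoonup D_k$ in $L^1$. By Lemma 4(b) and domination by $p^*q^*\in L^1$, we also have $u_ny_n\rightharpoonup uy$ in $L^1$.

Pointwise,
$$2\sqrt\varepsilon\,y\,m_n|y_n-y|\le m_n(y_n-y)^2+\varepsilon m_ny^2\le(v_k+\varepsilon)u_ny_n-2s_ny+(1+\varepsilon)m_ny^2.$$
Take weak limits on the sets where $q^*$ is bounded. Use $(v_k+\varepsilon)u\le s+2\varepsilon u$ and divide by $y$. On $\{y>0\}$ this gives
$$2\sqrt\varepsilon\,D_k\le2\varepsilon u-s+(1+\varepsilon)my. \tag{16}$$
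On $\{y=0\}$ we have $y_n\to0$ in $L^1$. The bound $s_n\le jy_n+m_nq^*\mathbf 1_{\{m_n>j\}}$ then gives $s=D_k=0$, so (16) holds there too.

Since $\sum_ks^k=mq^*$ and $\sum_ky^k\le q^*$, summing (16) yields
$$\sum_k\int D_k\le\sqrt\varepsilon\,\Big(T+E\int_0^Tv_t\,dt\Big). \tag{17}$$

**Step 4: $m_n$ converges in measure.** Let $\delta=\varepsilon^{1/4}$, with $\varepsilon$ so small that $\varepsilon\le\delta/2$. Put $G=\sum_{k\le j}y^k/(v_k+\delta)$, which does not depend on $n$. Then
$$p^*-m_nG=p_n[1-\Theta^j]+\sum_{k\le j}\frac{(v_k+\delta)u_n^k-s_n^k}{v_k+\delta}+\sum_{k\le j}\frac{m_n(y_n^k-y^k)}{v_k+\delta}.$$
The middle sum is at most $p_n[3\delta/(2V+\delta)]$ in absolute value. By (17),
$$\limsup_n\|p^*-m_nG\|_1\le E\int_0^T(1-\Theta^j)\,dt+E\int_0^T\frac{3\delta}{2v_t+\delta}\,dt+N\varepsilon^{1/4}.$$
Since $v>0$ a.e., the right side can be made arbitrarily small by taking $\varepsilon$ small and then $j$ large.

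Take one diagonal subsequence for a sequence $\varepsilon\to0$. For large $n$ and $n'$, both $m_nG/p^*$ and $m_{n'}G/p^*$ are then close to $1$ outside a set of small $p^*$-measure. So $\log m_n$ is Cauchy in $p^*$-measure. By uniform integrability, $m_n\to m$ in $p^*$-measure, and $m>0$.

**Step 5: the limit.** Put $\alpha_t=V_t/m(t,X_t)$. Under $P$ we have $E\int\alpha\,dt=\int q^*<\infty$.

The generator of $(X,W)$, applied to a test function, is a combination of $1$, $\sqrt\alpha$ and $\alpha$ with bounded continuous coefficients. Replace $\alpha^n$ and $\alpha$ by $\min(j,V^+/\tilde m(t,X))$, where $\tilde m>0$ is continuous. Choose $j$ large and then $\tilde m$ close to $m$ in $p^*$-measure. By Steps 2 and 4, and because $X_t$ has the same law under all the measures, the $L^1$ errors are as small as we wish for large $n$. So the martingale problem passes to the limit.

Under $P$, therefore, $W$ is a Brownian motion for the filtration of $(X,W,V)$, (6) holds, and $d\langle X,W^1\rangle=\sqrt{2\alpha}\,dt$. The martingale
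$$X-X_0+\int\alpha\,dt-\int\sqrt{2\alpha}\,dW^1$$
has zero quadratic variation, so it vanishes.

Finally, $(W,V)$ has the law of $(W,v)$, and the identity $mq^*=p[V]$ says that
$$2\alpha_t=\sigma_*^2(t,e^{X_t})\,\frac{V_t}{E[V_t\mid X_t]}.$$
Thus $S=e^X$ is the required solution. ∎
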